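\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\Ff}{{\cal F}}
\newcommand{\Pp}{{\cal P}}
\newcommand{\Rr}{{\cal R}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\one}{{\bf 1}}
\newcommand{\spec}{{\rm spec}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Ran}{{\rm Ran}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ulim}{\mathop{\mbox{\rm u-lim}}}
\newcommand{\plim}{\mathop{\mbox{\rm p-lim}}}

\title{Asymptotic spectra of block Toeplitz matrices \\ without Widom's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The limit of the spectra of block-tridiagonal Toeplitz matrices with invertible off-diagonal blocks is determined by a short argument. It combines the power method for an exterior power of the transfer matrix with Montel's theorem and the Schwarz lemma. Neither Widom's determinant formula nor the local geometry of the limit set is needed. This reproves the main theorem of Koekenbier and Schulz-Baldes under a weaker hypothesis. Their criterion for zero modes follows by counting ranks.
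\hfill MSC2020: 15B05, 30C15, 81Q99
\end{abstract}


\section{Overview}
\label{sec-Overview}

The subject of this note is the large $N$ behavior of the eigenvalues of
$$
H_N
\;=\;
\begin{pmatrix}
V & T & & \\
R & V & \ddots & \\
& \ddots & \ddots & T \\
& & R & V
\end{pmatrix}
\;\in\;\CM^{NL\times NL}
\;,
$$
where the blocks $R,V,T\in\CM^{L\times L}$ do not depend on $N$. Such a matrix is the Hamiltonian of a non-hermitian chain with $N$ cells and open ends.

\vspace{.2cm}

Schmidt and Spitzer \cite{SS} found the limit of the spectra of banded scalar Toeplitz matrices. Widom \cite{Wid} settled the block case by potential theory, see also Delvaux \cite{Del}. Koekenbier and Schulz-Baldes \cite{KS1} gave a transfer matrix proof, which they later extended to local perturbations \cite{KS2} and to singular blocks \cite{KS3}. It starts from Widom's formula, which writes the characteristic polynomial of $H_N$ as a sum of $\binom{2L}{L}$ exponentials in $N$ whenever the transfer matrix has simple spectrum. The limit set is then studied with Puiseux series, and eigenvalues are constructed near its generic points. A second route is to insert such an expansion into the theorem of Beraha, Kahane and Weiss \cite{BKW} on zeros of exponential sums, as Alexandersson \cite{Ale} does for scalar symbols. Sokal \cite{Sok} has given a short proof of that theorem by normal families. On both routes one works with holomorphic branches of the individual eigenvalues of the transfer matrix, and the energies where they collide need extra arguments.

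\vspace{.2cm}

The proof given here expands nothing and treats degenerate energies like all others. It writes the eigenvalue condition as $\langle\alpha|M(E)^N|\alpha\rangle=0$ for a matrix polynomial $M$. Where $M$ has a simple dominant eigenvalue, the power method locates the zeros. Near any other energy, the absence of zeros would make the spectral radius of $M$ the modulus of a holomorphic function, and the Schwarz lemma applied to the traces of the powers of $M$ rules this out.

\vspace{.2cm}

The ingredients are known. Banded determinants have long been computed with transfer matrices and their exterior powers, see \cite{Mol,AK}, and exterior powers enter the derivation of Widom's formula in \cite{KS1}. The normal family argument on a zero-free disc is borrowed from Section~3 of \cite{Sok}, and it plays the role that potential theory has in \cite{Wid}. Lemma~\ref{lem-Traces} is a variant of Vesentini's maximum theorem for the peripheral spectrum \cite{Ves,Aup}. What appears to be new is that this lemma, which has a proof of a few lines, can replace both the expansion and the local analysis of the limit set.

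\vspace{.2cm}

The setting and notations are those of \cite{KS1}. There is one standing assumption.

\vspace{.2cm}

\noindent {\bf Hypothesis A:} {\it $\det(R)\neq 0$ and $\det(T)\neq 0$.}

\vspace{.2cm}

\noindent For $E\in\CM$, the transfer matrix
$$
\Tt^E
\;=\;
\begin{pmatrix}
(E\,\one-V)T^{-1} & -R \\ T^{-1} & 0
\end{pmatrix}
$$
then has determinant $\det(R)/\det(T)\neq 0$. List its eigenvalues with multiplicity so that $0<|z_1(E)|\leq\ldots\leq|z_{2L}(E)|$. These moduli are continuous in $E$, and hence
$$
\Lambda\;=\;\big\{E\in\CM\,:\,|z_L(E)|=|z_{L+1}(E)|\big\}
$$
is closed. For $E\notin\Lambda$, let $\Rr^E$ be the Riesz projection of $\Tt^E$ for $z_1(E),\ldots,z_L(E)$. Its lower left block determines the set $\Gamma$ of outliers:
\begin{equation}
\label{eq-Outliers}
q(E)\;=\;\det\Big(\binom{0}{\one}^*\Rr^E\binom{\one}{0}\Big)
\;,
\qquad
\Gamma\;=\;\big\{E\in\CM\setminus\Lambda\,:\,q(E)=0\big\}
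\;.
\end{equation}
Three further conditions are imposed in \cite{KS1}.

\vspace{.2cm}

\noindent {\bf Hypothesis B:} {\it The energies at which $\Tt^E$ has a multiple eigenvalue form a finite set $\Ff$.}

\vspace{.2cm}

\noindent {\bf Hypothesis C:} {\it With finitely many exceptions, each $E\in\partial\Lambda$ is such that $z_L(E)$ and $z_{L+1}(E)$ are the only eigenvalues of $\Tt^E$ of modulus $|z_L(E)|$.}

\vspace{.2cm}

\noindent Near $E_0\in\partial\Lambda\setminus\Ff$, the eigenvalues $z_l(E_0)$ continue to holomorphic functions $\zeta_l$. This is the labelling used in Sections~4.5 and 4.8 of \cite{KS1}. Let $I_0=\{1,\ldots,L\}$ and $I_1=\{1,\ldots,L-1,L+1\}$, and define the holomorphic function $q_{I_j}$ as in \eqref{eq-Outliers}, but with the Riesz projection for $(\zeta_l)_{l\in I_j}$.

\vspace{.2cm}

\noindent {\bf Hypothesis D:} {\it For each $E_0\in\partial\Lambda\setminus\Ff$, neither $q_{I_0}$ nor $q_{I_1}$ vanishes identically near $E_0$.}

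\vspace{.2cm}

\noindent Finally, $\ulim\spec(H_N)$ denotes the set of $E$ for which $\dist(E,\spec(H_N))\to 0$, and $\plim\spec(H_N)$ the set of $E$ for which this holds along a subsequence.

\begin{theorem}
\label{thm-Main}
Assume {\rm Hypothesis A}.
\begin{enumerate}
\item[{\rm (i)}] If $\Lambda\cup\Gamma$ has empty interior, then $\Lambda=\partial\Lambda$ and
$$
\ulim_{N\to\infty}\,\spec(H_N)
\;=\;
\plim_{N\to\infty}\,\spec(H_N)
\;=\;
\Lambda\cup\Gamma
\;.
$$
\item[{\rm (ii)}] {\rm Hypotheses B, C} and {\rm D} imply that $\Lambda\cup\Gamma$ has empty interior.
\end{enumerate}
\end{theorem}

This contains Theorem~1 of \cite{KS1}, with no exceptional energies. Since $\Lambda\cup\Gamma$ is closed, it also contains the sharper version in Section~4.6 of \cite{KS1}, where the closure of the uniform limit appears. The conclusion of (i) is Widom's. In the formulation of \cite{Del}, he assumes that $\Lambda$ is a null set and $\Gamma$ is finite, but he does not need Hypothesis~A. Two supplements to the theorem in \cite{KS1} are not pursued here, namely the rate $1/N$ at generic points of $\Lambda$ and the number of eigenvalues that an outlier attracts.

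\vspace{.2cm}

The other result in the overview of \cite{KS1} concerns chiral Hamiltonians. This means that $L$ is even and each $X\in\{R,V,T\}$ has the form $\binom{\;0\;\;\;X_+}{X_-\;\;\;0\;}$ with blocks of size $\frac{L}{2}$. For $s>0$, let $W_\pm(s)$ be the winding numbers of $\det(z^{-1}R_\pm+V_\pm+zT_\pm)$ along $|z|=s$. They are defined if these determinants have no zero on that circle.

\begin{theorem}
\label{thm-Chiral}
For a chiral Hamiltonian satisfying {\rm Hypothesis A}, one has $0\in\Gamma$ as soon as $W_+(s)=-W_-(s)\neq 0$ for some $s>0$.
\end{theorem}

Section~\ref{sec-Setup} introduces $M$ and applies the power method. Theorem~\ref{thm-Main} is proved in Section~\ref{sec-Limit} and Theorem~\ref{thm-Chiral} in Section~\ref{sec-Chiral}. Only textbook linear algebra and function theory are used.


\section{Set-up and basic properties}
\label{sec-Setup}

This section turns the eigenvalue problem for $H_N$ into a question about the powers of one matrix whose size does not depend on $N$.

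\subsection{The exterior power of the transfer matrix}

For $X\in\CM^{2L\times 2L}$, the exterior power $\wedge^L X$ is the matrix of size $d=\binom{2L}{L}$ formed by the $L\times L$ minors of $X$. It is multiplicative in $X$. Its eigenvalues are the $d$ products of $L$ of the $2L$ eigenvalues of $X$, as one sees by making $X$ triangular. The unit vectors $\alpha=e_1\wedge\ldots\wedge e_L$ and $\beta=e_{L+1}\wedge\ldots\wedge e_{2L}$ select two of the minors:
$$
\langle\alpha|\wedge^L\! X\,|\alpha\rangle\;=\;\det\Big(\binom{\one}{0}^*X\binom{\one}{0}\Big)
\;,
\qquad
\langle\beta|\wedge^L\! X\,|\alpha\rangle\;=\;\det\Big(\binom{0}{\one}^*X\binom{\one}{0}\Big)
\;.
$$
Let us set
$$
M(E)\;=\;\wedge^L\Tt^E
\;,
\qquad
f_N(E)\;=\;\langle\alpha|M(E)^N|\alpha\rangle
\;.
$$
Both are polynomials in $E$. The spectral radius $\rho=|z_{L+1}\cdots z_{2L}|$ of $M$ is continuous and positive, and the next eigenvalue of $M$ has modulus $\rho\,|z_L/z_{L+1}|$. Counting multiplicities, one therefore has
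\begin{equation}
\label{eq-LambdaM}
E\in\Lambda
\quad\Longleftrightarrow\quad
M(E)\mbox{ has at least two eigenvalues of modulus }\rho(E)
\;.
\end{equation}

\begin{lemma}
\label{lem-Zeros}
The spectrum of $H_N$ is the zero set of $f_N$.
\end{lemma}

\noindent {\bf Proof.}
The equation $H_N\psi=E\psi$ consists of the boundary conditions $\psi_0=\psi_{N+1}=0$ and the recursion $T\psi_{n+1}+V\psi_n+R\psi_{n-1}=E\psi_n$ for $1\leq n\leq N$. The recursion says that $\binom{T\psi_{n+1}}{\psi_n}=\Tt^E\binom{T\psi_n}{\psi_{n-1}}$. Its solutions with $\psi_0=0$ are thus parametrized by $v=T\psi_1\in\CM^L$, and they satisfy $T\psi_{N+1}=\binom{\one}{0}^*(\Tt^E)^N\binom{\one}{0}v$. This vanishes for some $v\neq 0$ if and only if $f_N(E)=0$.
\hfill $\Box$

\subsection{The power method}

For $E\notin\Lambda$, define
$$
\lambda(E)\;=\;z_{L+1}(E)\cdots z_{2L}(E)
\;,
\qquad
c(E)\;=\;\det\Big(\binom{\one}{0}^*(\one-\Rr^E)\binom{\one}{0}\Big)
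\;.
$$

\begin{lemma}
\label{lem-Power}
The functions $\lambda$ and $c$ are holomorphic on $\CM\setminus\Lambda$, and $\lambda^{-N}f_N\to c$ locally uniformly on this set. The zero set of $c$ is $\Gamma$. In particular, $\Lambda\cup\Gamma$ is closed.
\end{lemma}

\noindent {\bf Proof.}
Let $E_0\notin\Lambda$ and $|z_L(E_0)|<s<|z_{L+1}(E_0)|$. Near $E_0$, the projection $\Rr^E=\oint_{|z|=s}\frac{dz}{2\pi\imath}\,(z\,\one-\Tt^E)^{-1}$ is holomorphic, and hence so is $P=\wedge^L(\one-\Rr^E)$. This is an idempotent that commutes with $M$. Its range is the line $\wedge^L\Ran(\one-\Rr^E)$, on which $M$ acts as multiplication by $\lambda$. Thus $MP=PM=\lambda P$, and both $\lambda=\Tr(MP)$ and $c=\langle\alpha|P|\alpha\rangle$ are holomorphic. For $B=\lambda^{-1}M-P$ one has $BP=PB=0$, so that
$$
\lambda^{-N}M^N\;=\;P\,+\,B^N
\;.
$$
By \eqref{eq-LambdaM}, the spectral radius of $B(E_0)$ is less than $1$. Hence $\|B^k\|<\frac{1}{2}$ at $E_0$ for some $k$, and by continuity also near $E_0$. So $B^N\to 0$ and $\lambda^{-N}f_N\to c$ uniformly near $E_0$. Finally, the identities $\binom{\one}{0}^*=T\binom{0}{\one}^*\Tt^E$ and $\binom{0}{\one}^*\binom{\one}{0}=0$ give
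$$
c
\;=\;
\det(T)\,\langle\beta|MP|\alpha\rangle
\;=\;
\det(T)\,\lambda\,\langle\beta|P|\alpha\rangle
\;=\;
(-1)^L\det(T)\,\lambda\,q
\;.
$$
Therefore $c$ and $q$ have the same zeros.
\hfill $\Box$


\section{Limit of the spectra}
\label{sec-Limit}

The first two subsections prove Theorem~\ref{thm-Main}(i). Hypotheses B, C and D occur only in the third.

\subsection{Eigenvalues of maximal modulus}

If the spectral radius of a holomorphic matrix function is constant, then a tie between its largest eigenvalues cannot be broken by a small change of the variable.

\begin{lemma}
\label{lem-Traces}
Let $A$ be a holomorphic $d\times d$ matrix function on the disc $|E-E_0|<r$, with spectral radius $1$ at every point. Let $m(E)$ be the number of eigenvalues of $A(E)$ on the unit circle, counted with multiplicity. If $m(E_0)\geq 2$, then $m(E)\geq 2$ for $|E-E_0|<\frac{r}{5d}$.
\end{lemma}

\noindent {\bf Proof.}
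The holomorphic functions $t_n=\Tr(A^n)$ are bounded by $d$. The Schwarz lemma thus gives, for all $n$ and $|E-E_0|<\frac{r}{5d}$,
$$
|t_n(E)-t_n(E_0)|\;\leq\;\frac{2d}{r}\,|E-E_0|\;<\;\frac{2}{5}
\;.
$$
Let $w_1,\ldots,w_d$ be the eigenvalues of $A(E_0)$. Summing geometric series shows
$$
\frac{1}{K}\sum_{n=1}^K|t_n(E_0)|^2
\;=\;
\sum_{i,j=1}^d\frac{1}{K}\sum_{n=1}^K(w_i\overline{w_j})^n
\;\underset{K\to\infty}{\longrightarrow}\;
\#\big\{(i,j)\,:\,w_i\overline{w_j}=1\big\}
\;\geq\;m(E_0)\;\geq\;2
\;.
$$
Hence $\limsup_n|t_n(E_0)|\geq\sqrt{2}$, and so $m(E)\geq\limsup_n|t_n(E)|\geq\sqrt{2}-\frac{2}{5}>1$.
\hfill $\Box$

\subsection{Proof of Theorem~\ref{thm-Main}(i)}

Suppose that $\Lambda\cup\Gamma$ has empty interior. As $\Lambda$ is closed, $\Lambda=\partial\Lambda$. The uniform limit is always contained in the partial limit. It therefore suffices to show that points outside $\Lambda\cup\Gamma$ do not lie in the partial limit, and that points of $\Gamma$ and of $\Lambda$ lie in the uniform limit. By Lemma~\ref{lem-Zeros}, these are statements on the zeros of $f_N$.

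\vspace{.2cm}

\noindent {\it The case $E_0\notin\Lambda\cup\Gamma$.} Here $c(E_0)\neq 0$. By Lemma~\ref{lem-Power}, a fixed neighborhood of $E_0$ contains no zero of $f_N$ for large $N$.

\vspace{.2cm}

\noindent {\it The case $E_0\in\Gamma$.} Here $c(E_0)=0$, but $c$ does not vanish identically near $E_0$ because $\Gamma$ has empty interior. By Lemma~\ref{lem-Power} and Hurwitz's theorem, each neighborhood of $E_0$ contains a zero of $f_N$ for all large $N$.

\vspace{.2cm}

\noindent {\it The case $E_0\in\Lambda$.} Suppose that $E_0$ is not in the uniform limit. Then there is an open disc $U$ centered at $E_0$ on which infinitely many $f_N$ have no zero. For these $N$, choose holomorphic functions $\phi_N$ on $U$ with $(\phi_N)^N=f_N$. They satisfy $|\phi_N|\leq\sup_U\|M\|$. By Montel's theorem, a subsequence converges to a holomorphic function $\phi$ on $U$. At each point of $U\setminus(\Lambda\cup\Gamma)$, Lemma~\ref{lem-Power} and $c\neq 0$ give
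$$
|\phi_N|\;=\;\rho\;\big|\lambda^{-N}f_N\big|^{\frac{1}{N}}\;\longrightarrow\;\rho
\;.
$$
These points are dense in $U$, so by continuity $|\phi|=\rho>0$ on all of $U$. Thus $A=M/\phi$ is holomorphic on $U$ with spectral radius $1$. By \eqref{eq-LambdaM} and Lemma~\ref{lem-Traces}, $\Lambda$ contains a disc around $E_0$, which is a contradiction.
\hfill $\Box$

\subsection{Proof of Theorem~\ref{thm-Main}(ii)}

First of all, $\Lambda\cup\Gamma$ is bounded. Indeed, $E^{-1}\Tt^E\to\diag(T^{-1},0)$ as $E\to\infty$, and a fixed circle separates the $L$ vanishing eigenvalues of this limit from the $L$ others. Hence large $E$ are not in $\Lambda$, and $\Rr^E\to\diag(0,\one)$, so that $c(E)\to 1$.

\vspace{.2cm}

Now suppose that the interior $O$ of $\Lambda\cup\Gamma$ is not empty. It is bounded and no finite set disconnects the plane, so $\partial O$ is infinite. Moreover, $\partial O\subset\partial\Lambda$. In fact, interior points of $\Lambda$ lie in $O$. If a disc in $\CM\setminus\Lambda$ meets $O$, then $c$ vanishes on the whole disc by the identity theorem, so the disc lies in $O$ as well.

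\vspace{.2cm}

By Hypotheses B and C, one can thus choose $E_0\in\partial O\setminus\Ff$ at which only $z_L$ and $z_{L+1}$ have modulus $|z_L|$. On a small disc $U$ around $E_0$, the branches $\zeta_L$ and $\zeta_{L+1}$ remain the two middle eigenvalues, in one order or the other. Hence
$$
\Lambda\cap U\;=\;\big\{E\in U\,:\,|\zeta_L(E)/\zeta_{L+1}(E)|=1\big\}
\;,
\qquad
\Gamma\cap U\;\subset\;\big\{E\in U\,:\,q_{I_0}(E)\,q_{I_1}(E)=0\big\}
\;.
$$
The quotient $\zeta_L/\zeta_{L+1}$ is not constant because $E_0\in\partial\Lambda$. By the open mapping theorem, $\Lambda\cap U$ has empty interior. So $(O\cap U)\setminus\Lambda$ is a non-empty open subset of $\Gamma\cap U$. Then $q_{I_0}$ or $q_{I_1}$ vanishes identically on $U$, contrary to Hypothesis~D.
\hfill $\Box$

\begin{example}
{\rm
The assumption in Theorem~\ref{thm-Main}(i) is strictly weaker than Hypotheses B, C and D. For $L=2$, $R=T=\one$ and $V=0$, both roots of $z^2-Ez+1$ are double eigenvalues of $\Tt^E$, so Hypotheses B and C fail. However, $\Lambda=[-2,2]$ and $q(E)=(E^2-4)^{-1}$, so that $\Gamma=\emptyset$ and part (i) applies.
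}
\hfill $\diamond$
\end{example}


\section{Zero modes of chiral Hamiltonians}
\label{sec-Chiral}

The description of $\Gamma$ as the zero set of $c$ reduces the chiral criterion to a comparison of ranks.

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{thm-Chiral}.
Set $\ell=\frac{L}{2}$ and split $\CM^{2L}$ into four copies of $\CM^\ell$. Then $\Tt^0$ is the direct sum of $\Tt_+$, acting on the first and fourth copy, and $\Tt_-$, acting on the second and third, where
$$
\Tt_\pm
\;=\;
\begin{pmatrix}
-V_\pm T_\pm^{-1} & -R_\pm \\ T_\pm^{-1} & 0
\end{pmatrix}
\;,
\qquad
\det(\Tt_\pm-z\,\one)
\;=\;
\frac{z^\ell}{\det(T_\pm)}\,\det\big(z^{-1}R_\pm+V_\pm+zT_\pm\big)
\;.
$$
The second identity follows by taking a Schur complement. By the argument principle, $\Tt_\pm$ has $\ell+W_\pm(s)$ eigenvalues inside the circle $|z|=s$ and $\ell-W_\pm(s)$ outside. As $W_+(s)+W_-(s)=0$, the matrix $\Tt^0$ has $L$ eigenvalues on each side. Thus $0\notin\Lambda$, and $\one-\Rr^0$ is the direct sum of Riesz projections $\Pp_\pm$ of $\Tt_\pm$ with ranks $\ell-W_\pm(s)$. The upper left $L\times L$ block of $\one-\Rr^0$ is the direct sum of the upper left $\ell\times\ell$ blocks of $\Pp_+$ and $\Pp_-$. One of these two projections has rank less than $\ell$. Hence $c(0)=0$, and $0\in\Gamma$ by Lemma~\ref{lem-Power}.
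\hfill $\Box$


\begin{thebibliography}{99}

\bibitem{AK} M.~A.~Alekseyev, D.~I.~Khomovsky, {\sl Constructive recurrences for determinants and permanents of banded Toeplitz matrices}, arXiv:2609.13674.

\bibitem{Ale} P.~Alexandersson, {\sl Schur polynomials, banded Toeplitz matrices and Widom's formula}, Electron. J. Combin. {\bf 19}(4), Paper 22 (2012).

\bibitem{Aup} B.~Aupetit, {\sl A Primer on Spectral Theory}, (Springer, New York, 1991).

\bibitem{BKW} S.~Beraha, J.~Kahane, N.~J.~Weiss, {\sl Limits of zeros of recursively defined families of polynomials}, in: Studies in Foundations and Combinatorics, 213--232 (Academic Press, New York, 1978).

\bibitem{Del} S.~Delvaux, {\sl Equilibrium problem for the eigenvalues of banded block Toeplitz matrices}, Math. Nachr. {\bf 285} (2012), arXiv:1101.2644.

\bibitem{KS1} L.~Koekenbier, H.~Schulz-Baldes, {\sl Transfer matrix analysis of non-hermitian Hamiltonians: asymptotic spectra and topological eigenvalues}, arXiv:2403.18942.

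\bibitem{KS2} L.~Koekenbier, H.~Schulz-Baldes, {\sl Local perturbations of block Toeplitz matrices}, arXiv:2506.12757.

\bibitem{KS3} L.~Koekenbier, H.~Schulz-Baldes, {\sl Asymptotic spectra of singular block Toeplitz matrices}, arXiv:2612.01216.

\bibitem{Mol} L.~G.~Molinari, {\sl Determinants of block tridiagonal matrices}, Linear Algebra Appl. {\bf 429}, 2221--2226 (2008).

\bibitem{SS} P.~Schmidt, F.~Spitzer, {\sl The Toeplitz matrices of an arbitrary Laurent polynomial}, Math. Scand. {\bf 8}, 15--38 (1960).

\bibitem{Sok} A.~D.~Sokal, {\sl Chromatic roots are dense in the whole complex plane}, Combin. Probab. Comput. {\bf 13}, 221--261 (2004).

\bibitem{Ves} E.~Vesentini, {\sl Maximum theorems for spectra}, in: Essays on Topology and Related Topics, 111--117 (Springer, New York, 1970).

\bibitem{Wid} H.~Widom, {\sl Asymptotic behavior of block Toeplitz matrices and determinants}, Adv. Math. {\bf 13}, 284--322 (1974).

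\end{thebibliography}

\end{document}
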